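\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\RRR{{\mathrm R}}
\def\TTT{{\mathrm T}}
\def\AAA{{\mathrm A}}
\def\BBB{{\mathrm B}}
\def\PPP{{\mathrm P}}
\def\III{{\mathrm I}}
\def\trace{\operatorname{tr}}
\def\dive{\operatorname{div}}

\title{A Note on Three--Dimensional Generalized Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known closed three--dimensional steady generalized Ricci solitons with nonzero torsion are, up to scaling and quotients, a one--parameter family on the sphere found by Streets. It is conjectured that there are no others. We prove the local form of this conjecture: every soliton close enough to any member of the family belongs to the family. We also prove the conjecture for all solitons whose Bismut curvature operator has nonpositive determinant.
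\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed, connected Riemannian manifold and let $H$ be a closed three--form on $M$. The pair $(g,H)$ is a {\em steady generalized Ricci soliton} if, for some smooth function $f$,
\begin{equation}\label{grs}
\Ric-\tfrac14H^2+\nabla^2f=0\,,\qquad d^*H+\iota_{\nabla f}H=0\,,
\end{equation}
where $H^2_{ij}=H_{ipq}H_{jpq}$. These are the critical points of the Perelman--type energy of the generalized Ricci flow, see~\cite{gfs}. If $H=0$, then $g$ is Ricci flat. In this note, the word {\em soliton} always means a solution of~\eqref{grs} on a closed three--manifold with $H\not\equiv0$.

Unlike compact steady Ricci solitons, such solutions can have a nonconstant potential. In~\cite{streets1}, Streets found a family of them on $\SS^3$ which deforms the round metric (see also~\cite{streust}). In physics, these metrics describe the marginal deformation of the $SU(2)$ Wess--Zumino--Witten model~\cite{givkir,hassen}. They are conjectured to be the only solitons, up to quotients, see~\cite[Remark~2.7]{streets2}. It is known that
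\begin{itemize}
\item every soliton lives on a spherical space form~\cite{streets2},
\item the round soliton has a nine--dimensional space of essential infinitesimal deformations, some of which are integrable and some of which are not, as was shown by Lee~\cite{lee}.
\end{itemize}
For complete solutions with symmetry, we refer to~\cite{pino,podraf,womcoc}. We know of no earlier description of the solitons near a member of the family which is not round.

We solve this deformation problem for the whole family. By Theorem~\ref{mainteo}, every soliton near one of Streets' examples is again one of them, with no assumption of symmetry. Hence, these examples form a connected component of the moduli space of solitons on $\SS^3$. For most values of the parameter, this follows from a linear analysis. At an infinite sequence of values the linear analysis is not enough, and we use a second order obstruction, in the spirit of the work of Koiso~\cite{koiso} and Kr\"oncke~\cite{kroncke}.

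In the last section, we prove a global result: a soliton belongs to the family if and only if the determinant of its Bismut curvature operator is everywhere nonpositive (Theorem~\ref{signteo}).

We do not prove the full conjecture. What is left open is the existence of a soliton in another component of the moduli space, whose Bismut determinant would have to be positive somewhere.

\section{A Codazzi Tensor and Its Structure Equations}
\label{structure}

Let $(M^3,g,H)$ be a soliton. By the second equation in~\eqref{grs}, the top degree form $e^{-f}H$ is parallel. Choosing the orientation and adding a constant to $f$, we have $H=2\phi\,dV$ with $\phi=e^f$, and the system reduces to
\begin{equation}\label{sol}
\Ric+\nabla^2f=2\phi^2g\,.
\end{equation}
We work in orthonormal frames and identify symmetric tensors with endomorphisms. We set
$$
F=\nabla f\,,\quad w=\frac1{2\phi}\bigl(\Ric-\tfrac12\RRR\,g+\phi^2g\bigr)\,,\quad \sigma=\trace w\,,\quad \kappa=\sigma+2\phi\,,\quad W=w(F)\,.
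$$
Then,
\begin{equation}\label{hess}
\Ric=2\phi^2g-2\phi(\sigma g-w)\,,\qquad \nabla^2f=2\phi(\sigma g-w)\,,\qquad \Delta f=4\phi\sigma\,.
\end{equation}
In a frame diagonalizing $w$ the curvature operator is diagonal, and the sectional curvatures are $K_{ij}=\phi^2-2\phi w_k$, for $i,j,k$ distinct.

The Bismut connection is $\nabla_XY+\phi\,X\times Y$. Identifying $\Lambda^2TM$ with $TM$, its curvature operator is
$$
\mathcal R(X)=-2\phi\,w(X)+\phi\,F\times X\,,
$$
with the sign for which the Riemannian part is positive on a round sphere. We put
\begin{equation}\label{delta}
\delta=(2\phi)^{-3}\det\mathcal R=-\det w-\tfrac14w(F,F)\,.
\end{equation}

Catino, Mantegazza and Mazzieri proved that $(\Ric-\frac12\RRR\,g)e^{-f}$ is a Codazzi tensor on a three--dimensional gradient Ricci soliton~\cite[Lemma~4.1]{cmm}. The last assertion of the following lemma is the analogue with torsion. The first one is the usual conservation law~\cite[Proposition~4.33]{gfs}.

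\begin{lemma}\label{codazzi}
The function $\lambda=4\phi\kappa-4\phi^2-|F|^2$ is a positive constant, and
\begin{equation}\label{kappa}
\nabla\kappa=-W\,,\qquad \kappa^2-\lambda=\sigma^2+|F|^2\,.
\end{equation}
Moreover, $\TTT=w+\frac32\phi\,g$ is a Codazzi tensor.
\end{lemma}

\begin{proof}
The divergence of~\eqref{sol} is $\frac12d\RRR+d\Delta f+\Ric(F)=4\phi^2df$. Since $\RRR=6\phi^2-4\phi\sigma$ and $\Ric(F)=2\phi^2df-\frac12d|F|^2$, this says that $d\lambda=0$. At a minimum point of $f$ we have $\sigma\geq0$, so $\lambda>0$. Differentiating the definition of $\lambda$ and using~\eqref{hess} gives $\nabla\kappa=-W$. The second identity in~\eqref{kappa} is algebraic.

Take a frame diagonalizing $w$ and distinct indices $i,j,k$. The Ricci identity gives $\nabla_kf_{ij}=\nabla_jf_{ik}$ and $\nabla_kf_{ii}-\nabla_if_{ik}=-K_{ik}F_k$, with no sums. We substitute~\eqref{hess} and $\nabla_k\sigma=-(w_k+2\phi)F_k$, obtaining
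$$
\nabla_kw_{ij}=\nabla_jw_{ik}\,,\qquad \nabla_kw_{ii}-\nabla_iw_{ik}=-\tfrac32\phi F_k\,.
$$
These are the Codazzi equations for $\TTT$.
\end{proof}

By the lemma, the tensor
\begin{equation}\label{defD}
D_{ijk}=\nabla_kw_{ij}+\phi F_kg_{ij}-\tfrac\phi2\bigl(F_ig_{jk}+F_jg_{ik}\bigr)
\end{equation}
is totally symmetric, with trace $D_{iik}=\nabla_k\kappa=-W_k$. Let $w^\#=w^2-\sigma w+\frac12(\sigma^2-|w|^2)g$ be the cofactor tensor of $w$. We define
$$
N=4w^\#+F\otimes F\,,\qquad \nu=\trace N\,,\qquad L=\Delta+\nabla_F\,,
$$
and notice that $L$ is self--adjoint for the measure $\phi\,dV$. For a symmetric tensor $X$, we write
$$
[X]_{ijkl}=X_{ik}g_{jl}+X_{jk}g_{il}-X_{il}g_{jk}-X_{jl}g_{ik}\,,
$$
so that $[g]=0$.

\begin{lemma}
On every soliton,
\begin{align}
\nabla_lD_{ijk}-\nabla_kD_{ijl}&=\tfrac\phi2\,[N]_{ijkl}\,,\label{curl}\\
\nabla_kD_{ijk}+D_{ijk}F_k&=\phi\,(2N_{ij}-\nu g_{ij})\,,\label{divD}\\
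L\kappa=-\phi\nu\,,\qquad \dive N&=4\phi W\,.\label{divN}
\end{align}
\end{lemma}

\begin{proof}
The tensor $X=\phi^2w+2\phi w^\#$ has eigenvalues satisfying $X_k-X_l=K_{kl}(w_k-w_l)$. Hence, $\nabla_l\nabla_kw_{ij}-\nabla_k\nabla_lw_{ij}=[X]_{ijkl}$, and the left hand side of~\eqref{curl} equals $[X+\frac12\nabla^2\phi]$. By~\eqref{hess}, we have $X+\frac12\nabla^2\phi=\frac\phi2N+\phi^2\sigma g$, which proves~\eqref{curl}.

From~\eqref{hess} and~\eqref{defD},
$$
\nabla_kW_i=D_{ijk}F_j-\tfrac\phi2\,(N_{ik}-\nu g_{ik})\,.
$$
The trace of this relation is $L\kappa=-\phi\nu$. Combining the same relation with the trace of~\eqref{curl} in $j,l$, we get~\eqref{divD}.

Finally, the cofactor tensor of a Codazzi tensor is divergence free. Applying this to $\TTT$ gives $\dive w^\#=-\frac32\phi(\sigma F-W)$, while $\dive(F\otimes F)=6\phi\sigma F-2\phi W$.
\end{proof}

We now collect these quantities in a single endomorphism. Let $E=\RR e_0\oplus TM$, with $|e_0|=1$, carry the metric connection
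$$
\nabla_X(ae_0+v)=\bigl(Xa-\phi\langle X,v\rangle\bigr)e_0+\nabla_Xv+\phi aX\,.
$$
Symmetric tensors on $TM$, including $g$, are regarded as endomorphisms of $E$ vanishing on $e_0$, and $\III$ is the identity of $E$. We set
$$
\BBB=\begin{pmatrix}-\sigma&F\\ F&\sigma g-2w\end{pmatrix},\qquad \AAA=\BBB+\kappa\,\III\,,\qquad \PPP=\BBB^2-(\kappa^2-\lambda)\,\III\,.
$$
Then $\trace\BBB=0$ and $\trace\BBB^3=24\,\delta$. By~\eqref{kappa},
\begin{equation}\label{P}
\PPP=\begin{pmatrix}0&-2W\\ -2W&N-\nu g\end{pmatrix},\qquad \trace\PPP=-2\nu\,.
\end{equation}
In particular, $W$ and $N$ are linear functions of $\PPP$, and
\begin{equation}\label{NP}
N=\PPP-\PPP e_0\otimes e_0-e_0\otimes\PPP e_0+\nu\,(\III-e_0\otimes e_0)\,.
\end{equation}
We write the eigenvalues $m_1\geq m_2\geq m_3\geq m_4$ of $\BBB$ as
\begin{equation}\label{ms}
\begin{aligned}
m_1&=s_1+s_2+s_3\,,&m_2&=s_1-s_2-s_3\,,\\
m_3&=-s_1+s_2-s_3\,,&m_4&=-s_1-s_2+s_3\,.
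\end{aligned}
\end{equation}
Thus, $s_1\geq s_2\geq|s_3|$ and $\delta=s_1s_2s_3$. The corresponding eigenvalues of $\PPP$ are denoted by $\pi_i=m_i^2-\kappa^2+\lambda$.

\begin{lemma}
Let $S_k$ be the symmetric tensor $(S_k)_{ij}=-2(W_kg_{ij}+D_{ijk})$. Then,
\begin{gather}
\nabla_k\AAA=S_k\,,\qquad L\AAA=-4\phi N\,,\label{LA}\\
-\tfrac14L\nu=|D|^2-|W|^2+2\phi\langle N,w\rangle+2\phi^2\nu\,.\label{bochner}
\end{gather}
\end{lemma}

\begin{proof}
At the center of a normal frame, $\nabla_ke_0=\phi e_k$ and $\nabla_ke_i=-\phi g_{ik}e_0$. Since $\AAA_{00}=2\phi$, $\AAA_{0i}=F_i$ and $\AAA_{ij}=2(\kappa-\phi)g_{ij}-2w_{ij}$, we find
\begin{align*}
(\nabla_k\AAA)_{00}&=2\phi F_k-2\phi F_k=0\,,\\
(\nabla_k\AAA)_{0i}&=f_{ik}-\phi\AAA_{ik}+2\phi^2g_{ik}=0\,,\\
(\nabla_k\AAA)_{ij}&=-2(W_k+\phi F_k)g_{ij}-2\nabla_kw_{ij}+\phi(F_ig_{jk}+F_jg_{ik})=(S_k)_{ij}\,.
\end{align*}
Differentiating again, $(L\AAA)_{00}=0$ and $(L\AAA)_{0i}=-\phi(S_k)_{ik}=0$. By~\eqref{divD} and~\eqref{divN}, the remaining block is $-2\phi\nu g-2\phi(2N-\nu g)$. This proves~\eqref{LA}.

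Consequently, $|\nabla\BBB|^2=\sum_k|S_k|^2-4|W|^2=4|D|^2$ and
$$
\tfrac12L|\BBB|^2=4|D|^2-4\phi\bigl(\sigma\nu-2\langle N,w\rangle\bigr)\,.
$$
Inserting $|\BBB|^2=4(\kappa^2-\lambda)-2\nu$ and $L\kappa=-\phi\nu$, we obtain~\eqref{bochner}.
\end{proof}

The next identity will provide the second order obstruction. Its point is that it has no term which is linear in $\PPP$.

\begin{lemma}\label{integral}
On every soliton,
\begin{equation}\label{key}
\int_M\bigl(|D|^2-4|W|^2-12\,\phi\,\delta\bigr)\,\phi^{-1}\,dV=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=w(F,F)$. From the definitions,
$$
\langle N,w\rangle=-12\delta-2p\,,\qquad N(F,F)=4|W|^2-4\sigma p+\nu|F|^2\,.
$$
We multiply~\eqref{bochner} by $\phi^{-1}$ and integrate by parts, using $L(\phi^{-2})=\phi^{-2}(2|F|^2-8\phi\sigma)$. This gives
$$
\int_M\Bigl[|D|^2-|W|^2-24\phi\delta-4\phi p+\bigl(2\phi^2-2\phi\sigma+\tfrac12|F|^2\bigr)\nu\Bigr]\phi^{-1}dV=0\,.
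$$
By~\eqref{hess} and~\eqref{divN}, the latter implying $\dive W=\phi\nu-p$, we also have
\begin{align*}
\phi\dive\bigl(\phi^{-1}N(F)\bigr)&=24\phi\delta-4|W|^2+(8\phi+4\sigma)p+\bigl(2\phi\sigma-|F|^2\bigr)\nu\,,\\
\phi\dive\bigl((4-\kappa/\phi)W\bigr)&=|W|^2+2\sigma p+(2\phi^2-\phi\sigma)\nu\,.
\end{align*}
We add to the square bracket one half of the first expression and subtract the second one. The terms containing $p$ and $\nu$ cancel, and~\eqref{key} follows.
\end{proof}

\section{The Examples}
\label{examples}

Fix two constants $0<\phi_-\leq\phi_+$ and let $\tau=\phi_+-\phi_-$. On the sphere
$$
\SS^3=\bigl\{(\sin\theta\,e^{i\chi},\cos\theta\,e^{i\psi})\,:\,0\leq\theta\leq\pi/2\bigr\}
$$
consider the smooth function and the smooth metric
\begin{equation}\label{model}
\phi=\phi_+\cos^2\theta+\phi_-\sin^2\theta\,,\qquad
g=\frac{d\theta^2}{\phi^2}+\frac{\sin^2\theta}{\phi_+^2}\,d\chi^2+\frac{\cos^2\theta}{\phi_-^2}\,d\psi^2\,.
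\end{equation}
Where $0<\theta<\pi/2$, we use the orthonormal frame
$$
e_1=\frac{\phi_+}{\sin\theta}\,\partial_\chi\,,\qquad e_2=-\phi\,\partial_\theta\,,\qquad e_3=\frac{\phi_-}{\cos\theta}\,\partial_\psi\,.
$$
Its connection coefficients are $\nabla_{e_1}e_2=-\phi\cot\theta\,e_1$, $\nabla_{e_3}e_2=\phi\tan\theta\,e_3$ and those obtained by skew--symmetry, all the others being zero. With $f=\log\phi$, one finds
$$
F=\tau\sin2\theta\,e_2\,,\qquad w=\mathrm{diag}\bigl(\tau\sin^2\theta,\,0,\,-\tau\cos^2\theta\bigr)\,,\qquad \nabla^2f=2\phi(\sigma g-w)\,.
$$
Hence,~\eqref{sol} holds, with $\kappa=\phi_++\phi_-$, $\lambda=4\phi_+\phi_-$, $W=0$ and $N=0$. Up to scaling, the family depends only on $\gamma=\phi_+/\phi_-\geq1$, and $\gamma=1$ is the round sphere. We call {\em Streets soliton} any soliton whose universal covering is isometric to~\eqref{model}, with the same function $\phi$, for some $\phi_\pm$.

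\begin{lemma}\label{char}
A soliton is a Streets soliton if and only if $\PPP\equiv0$. In this case, $D\equiv0$, $\delta\equiv0$ and $\BBB$ is parallel.
\end{lemma}

\begin{proof}
We have just seen that $\PPP=0$ on the examples. Conversely, let $\PPP=0$. Then $W=0$, $N=0$ and $\kappa$ is constant. By~\eqref{bochner} we have $D=0$, so $\BBB$ is parallel, and $24\delta=\trace(\BBB\PPP)=0$.

Set $\tau=\sqrt{\kappa^2-\lambda}$ and $\phi_\pm=(\kappa\pm\tau)/2>0$. If $\tau=0$, then $\BBB=0$ and $g$ has constant curvature $\phi^2$. If $\tau>0$, then $f$ is not constant, by~\eqref{hess} and~\eqref{kappa}, and $|F|^2=4(\phi_+-\phi)(\phi-\phi_-)$.

Where $F\neq0$, the vector $e_2=F/|F|$ is in the kernel of $w$. The other two eigenvalues have sum $\kappa-2\phi$ and, as $\nu=0$, product $-|F|^2/4$. They are therefore $w_1=\phi_+-\phi>0$ and $w_3=\phi_--\phi<0$. Let $e_1,e_3$ be unit eigenvectors for them. By~\eqref{defD} with $D=0$, the only nonzero connection coefficients, up to skew--symmetry, are
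$$
\langle\nabla_{e_1}e_1,e_2\rangle=\frac{|\nabla\phi|}{2w_1}\,,\qquad \langle\nabla_{e_3}e_3,e_2\rangle=\frac{|\nabla\phi|}{2w_3}\,.
$$
It follows that the one--forms $e^1/\sqrt{w_1}$ and $e^3/\sqrt{-w_3}$ are closed. If we define $\theta$ by the first formula in~\eqref{model}, then $w_1=\tau\sin^2\theta$, $w_3=-\tau\cos^2\theta$ and $e^2=-d\theta/\phi$. Thus, $g$ has the form~\eqref{model} on an open set.

Equation~\eqref{sol}, together with $\Delta f=\lambda+|F|^2-4\phi^2$, is an analytic elliptic system in harmonic coordinates. Hence, $g$ and $f$ are real analytic, as in~\cite{dk}. An isometry between connected open subsets of two complete, simply connected, analytic manifolds extends to a global isometry~\cite[Chapter~VI, Section~6]{kn}. The extension preserves $\phi$ by analyticity.
\end{proof}

When $\tau>0$, the bundle $E$ of the example~\eqref{model} splits into the parallel eigenbundles $E_\pm$ of $\BBB$, with eigenvalues $\pm\tau$. They have the orthonormal frames
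\begin{equation}\label{frames}
E_+=\langle V_+,e_3\rangle\,,\qquad E_-=\langle V_-,e_1\rangle\,,
\end{equation}
where $V_+=\cos\theta\,e_0+\sin\theta\,e_2$ and $V_-=-\sin\theta\,e_0+\cos\theta\,e_2$. The frame $(V_+,e_3)$ is parallel along $e_1$ and $e_2$, while
\begin{equation}\label{conn}
\nabla_{e_3}V_+=\frac{\phi}{\cos\theta}\,e_3\,,\qquad \nabla_{e_3}e_3=-\frac{\phi}{\cos\theta}\,V_+\,.
\end{equation}

\section{Solitons Close to the Examples}

We now come to the main result.

\begin{teo}\label{mainteo}
Let $(M^3,g,H)$ be a Streets soliton. There is a neighborhood of $(g,H)$, in the $C^\infty$ topology, in which every soliton is a Streets soliton. Consequently, the Streets solitons form an open and closed subset of the space of solitons on $M$, and a continuous family of solitons which contains one of them consists entirely of Streets solitons.
\end{teo}

\begin{proof}
Closedness follows from Lemma~\ref{char}. To prove openness, we pass to the universal covering and rescale, so that $(g,H)$ is given by~\eqref{model} with $\phi_-=1$, $\phi_+=\gamma$ and $\tau=\gamma-1$. Suppose, by contradiction, that some solitons $(g_j,H_j)$ with $\PPP_j\not\equiv0$ converge smoothly to $(g,H)$.

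\medskip
{\em Step 1. The limit system.}
Since $\PPP=\AAA^2-2\kappa\AAA+\lambda\III$, equations~\eqref{kappa}, \eqref{divN} and~\eqref{LA} give, on every soliton,
\begin{align}
\nabla_k\PPP&=\BBB S_k+S_k\BBB+2W_k\AAA\,,\label{dP}\\
L\PPP&=-4\phi\,(\BBB N+N\BBB)+2\phi\nu\,\AAA+O(|D|^2)\,.\label{LP}
\end{align}
By~\eqref{dP}, $\nabla\PPP$ is linear in $D$. Taking the divergence of~\eqref{curl}, commuting derivatives and using~\eqref{divD}, we see that $\Delta D$ is linear in $D$, $\nabla D$, $\PPP$ and $\nabla\PPP$. Hence, $U_j=(\PPP_j,D_j)$ solves a homogeneous linear system
$$
\Delta_{g_j}U_j=a_j*\nabla U_j+b_j*U_j\,,
$$
whose coefficients converge smoothly. Let $\varepsilon_j=\|U_j\|_{L^2}$, which is positive and tends to zero. By elliptic estimates, a subsequence of $U_j/\varepsilon_j$ converges smoothly to a pair $(\dot\PPP,\dot D)\not\equiv0$.

We mark with a dot the limits of the other tensors $W_j$, $N_j$, $\nu_j$, $(S_k)_j$ divided by $\varepsilon_j$. On the background~\eqref{model}, the dotted tensors satisfy the linear relations~\eqref{curl}, \eqref{divD}, \eqref{P}, \eqref{NP} and~\eqref{dP}. They also satisfy~\eqref{LP} without its last term. Moreover, $\dot D_{iik}=-\dot W_k$ and $\dot\PPP$ commutes with $\BBB$.

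\medskip
{\em Step 2. The round sphere.}
Let $\tau=0$. Then $g$ is the unit sphere, $\BBB=0$, and $E$ is the trivial bundle $\SS^3\times\RR^4$, with $e_0$ equal to the position vector $x$. By~\eqref{dP}, the trace--free part of $\dot\PPP$ is a constant matrix $C$. Since $\dot\PPP_{00}=0$, we have $\dot\PPP=C-h\,\III$ with $h=\langle Cx,x\rangle$. Then~\eqref{NP} gives
$$
\langle C,\dot N\rangle=|C|^2-2|Cx|^2\,,
$$
whose mean value is $|C|^2/2$. On the other hand, the limit of~\eqref{LA} is $\nabla_k\dot S_k=-4\dot N$, so this mean value is zero. Thus, $\dot\PPP=0$.

Now $\dot D$ is trace free and divergence free, and $\nabla\dot D$ is totally symmetric. Commuting derivatives gives $\Delta\dot D=4\dot D$, hence $\dot D=0$, a contradiction. From now on, we assume $\tau>0$.

\medskip
{\em Step 3. The component along $E_-$.}
By~\eqref{ms}, on every soliton,
\begin{equation}\label{gaps}
64\,s_1\,\delta=(\pi_1-\pi_2)^2-(\pi_3-\pi_4)^2\,.
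\end{equation}
Along our sequence $s_1\to\tau$ uniformly, so $\delta_j=O(\varepsilon_j^2)$. As $\trace(\BBB_j\PPP_j)=24\delta_j$, we get $\trace(\BBB\dot\PPP)=0$. We can therefore write
$$
\dot\PPP=\rho\,\III+Y\oplus Z\,,\qquad \dot\nu=-2\rho\,,
$$
where $Y$ and $Z$ are trace--free symmetric endomorphisms of $E_+$ and $E_-$. Then~\eqref{gaps} gives
\begin{equation}\label{limdelta}
\delta_j/\varepsilon_j^2\,\longrightarrow\,\frac{|Y|^2-|Z|^2}{32\,\tau}\qquad\text{uniformly.}
\end{equation}

Let $\xi$ be the projection of $e_0$ on $E_-$, so that $|\xi|^2=\sin^2\theta$. By~\eqref{NP}, the restriction of the bilinear form $\dot N$ to $E_-$ is
$$
Z-\rho\,\III-Z\xi\otimes\xi-\xi\otimes Z\xi\,.
$$
As $E_-$ has rank two, its trace--free part is $(1-|\xi|^2)Z$. Hence,~\eqref{LP} yields
$$
LZ=8\tau\phi\cos^2\theta\,Z\,.
$$
Pairing with $\phi Z$ and integrating, we conclude that $Z=0$.

\medskip
{\em Step 4. The component along $E_+$.}
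We work where $0<\theta<\pi/2$, in the frames~\eqref{frames}, and abbreviate $c=\cos\theta$ and $s=\sin\theta$. Let $\alpha=Y(V_+,V_+)$ and $\beta=Y(V_+,e_3)$. Computing $\dot\PPP e_0$ and comparing with~\eqref{P}, we get
\begin{equation}\label{W}
\rho=-c^2\alpha\,,\qquad \dot W=-\tfrac12\,c\,(s\alpha\,e_2+\beta\,e_3)\,.
\end{equation}
Since $Z=0$, equation~\eqref{dP} says that each $\dot S_k$ restricts to a multiple of the metric on $E_-$. This means
$$
\dot D_{12k}=0\,,\qquad \dot W_k+\dot D_{11k}=c^2\bigl(\dot W_k+\dot D_{22k}\bigr)\,.
$$
Together with $\dot D_{iik}=-\dot W_k$, these relations show that, up to permutations of the indices, the only components of $\dot D$ which can be nonzero are $\dot D_{223}=:\eta$ and
\begin{equation}\label{Dcomp}
\dot D_{222}=-\frac{s^3\alpha}{2c}\,,\quad \dot D_{233}=\frac{s\alpha}{2c}\,,\quad \dot D_{113}=\frac{s^2c\beta}2+c^2\eta\,,\quad \dot D_{333}=\frac{c\beta}2-\dot D_{113}-\eta\,.
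\end{equation}
On $E_+$, equation~\eqref{dP} gives
$$
(\nabla_kY)(V_+,V_+)=\tau\bigl(s^2(\dot S_k)_{22}-(\dot S_k)_{33}\bigr)\,,\qquad (\nabla_kY)(V_+,e_3)=2\tau s\,(\dot S_k)_{23}\,.
$$
By~\eqref{conn}, \eqref{W} and~\eqref{Dcomp}, these equations become $e_1\alpha=e_1\beta=0$ and
\begin{align}
e_2\alpha&=2\tau s^3\alpha/c\,,& e_2\beta&=-4\tau s\,\eta\,,\label{e2}\\
e_3\alpha-2\phi\beta/c&=-4\tau\eta\,,& e_3\beta+2\phi\alpha/c&=-2\tau s^2\alpha/c\,.\label{e3}
\end{align}
Recall that $e_3=c^{-1}\partial_\psi$ and $\phi+\tau s^2=\gamma$. Eliminating $\eta$, we obtain
\begin{equation}\label{red}
\partial_\psi\beta=-2\gamma\alpha\,,\qquad e_2\beta=\frac sc\,\bigl(\partial_\psi\alpha-2\phi\beta\bigr)\,.
\end{equation}

By the second equation in~\eqref{red}, the mean value of $\beta$ in $\psi$ is a constant multiple of $\cos^{-2}\theta$. It is bounded, so it vanishes. By the first equation in~\eqref{red}, $\beta$ then satisfies the same equation as $\alpha$ in~\eqref{e2}, that is, $e_2\beta=2\tau s^3\beta/c$. It follows that
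$$
\partial_\psi\alpha=2\gamma\beta\,,\qquad \eta=-\frac{s^2\beta}{2c}\,.
$$
We set $x=\sin^2\theta$ and integrate the equations in $\theta$ and $\psi$. For some complex constant $C$, we get
\begin{equation}\label{mode}
\alpha+i\beta=C\,a(x)\,e^{-2i\gamma\psi}\,,\qquad a(x)=(1-x)^{\gamma-1}\phi^{-\gamma}\,.
\end{equation}
If $C=0$, then $\dot\PPP$ and $\dot D$ vanish by~\eqref{W} and~\eqref{Dcomp}, which is impossible. Hence, $C\neq0$ and $2\gamma$ must be an integer. This proves the theorem for all the other values of $\gamma$.

\medskip
{\em Step 5. The resonant values.}
Let $\ell=2\gamma-1=2\tau+1$, an integer with $\ell\geq2$. We apply Lemma~\ref{integral} to $(g_j,H_j)$, divide by $\varepsilon_j^2$ and pass to the limit. By~\eqref{limdelta},
\begin{equation}\label{limkey}
\int_{\SS^3}\Bigl(|\dot D|^2-4|\dot W|^2-\frac{3\phi}{4\tau}\,(\alpha^2+\beta^2)\Bigr)\,\phi^{-1}dV=0\,.
\end{equation}
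With the value of $\eta$ found above, $\dot D_{113}=0$ and $\dot D_{333}=\beta/(2c)$. Therefore,
$$
|\dot D|^2=\frac{(x^3+3x)\,\alpha^2+(3x^2+1)\,\beta^2}{4(1-x)}\,,\qquad 4|\dot W|^2=(1-x)\,(x\alpha^2+\beta^2)\,.
$$
Both $\alpha^2$ and $\beta^2$ have mean value $|C|^2a^2/2$ in $\psi$, and $\phi^{-1}dV$ is a constant multiple of $\phi^{-2}dx\,d\chi\,d\psi$. Thus, the left hand side of~\eqref{limkey} is a positive multiple of
$$
J=\int_0^1\Bigl[\frac{(1+x)^3}{8(1-x)}-\frac{1-x^2}2-\frac{3\phi}{4\tau}\Bigr]\,a(x)^2\,\frac{dx}{\phi^2}\,.
$$
We substitute $v=(1-x)/\phi$, which ranges from $0$ to $v_0=2/(\ell+1)$. Since $\phi=1+\tau(1-x)$, we have
$$
dv=-\frac{dx}{\phi^2}\,,\qquad \frac1\phi=1-\tau v\,,\qquad \frac{1+x}\phi=2-\ell v\,,\qquad a^2=\frac{v^{\ell-1}}{\phi^2}\,.
$$
Hence,
\begin{align*}
J&=\int_0^{v_0}\Bigl[\frac{(2-\ell v)^3}{8v}-\frac{v(2-\ell v)}2-\frac{3(1-\tau v)}{4\tau}\Bigr]v^{\ell-1}\,dv\\
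&=\int_0^{v_0}\Bigl[\frac1v-\frac{3\ell}2-\frac3{2(\ell-1)}+\frac{3\ell^2-1}4\,v+\frac{\ell(4-\ell^2)}8\,v^2\Bigr]v^{\ell-1}\,dv\\
&=v_0^{\ell-1}\Bigl[\frac1{\ell-1}-\frac3{\ell+1}-\frac3{\ell(\ell^2-1)}+\frac{2\ell^2+2\ell-1}{(\ell+1)^3}\Bigr]\\
&=-\,\frac{(\ell+3)\,v_0^{\ell-1}}{\ell\,(\ell-1)\,(\ell+1)^3}\,<\,0\,.
\end{align*}
This contradicts~\eqref{limkey} and ends the proof.
\end{proof}

\section{Solitons with Nonpositive Bismut Determinant}

The endomorphism $\AAA$ also gives a global characterization of the family, through a maximum principle for its least eigenvalue of the kind used by Hamilton~\cite{hamilton}.

\begin{teo}\label{signteo}
A soliton is a Streets soliton if and only if its Bismut curvature operator satisfies $\det\mathcal R\leq0$ at every point.
\end{teo}

\begin{proof}
On a Streets soliton, $\det\mathcal R=0$ by Lemma~\ref{char}. Conversely, assume that $\delta=s_1s_2s_3\leq0$. As $s_1\geq s_2\geq|s_3|$, this means that $s_3\leq0$ everywhere.

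At a given point, let $V_1,\dots,V_4$ be an orthonormal basis of eigenvectors of $\BBB$, ordered as in~\eqref{ms}, and let $\xi_i=\langle e_0,V_i\rangle$. We have $\sum\xi_i^2=1$ and, by~\eqref{P}, $\sum\xi_i^2\pi_i=0$ and $\nu=-\frac12\sum\pi_i$. Thus,~\eqref{NP} gives
\begin{align*}
N(V_4,V_4)&=(1-2\xi_4^2)\,\pi_4+(1-\xi_4^2)\,\nu=\sum_{i=1}^3\xi_i^2\,(\pi_i+\pi_4+\nu)\\
&=4\bigl(\xi_1^2\,s_1s_2-\xi_2^2\,s_1s_3-\xi_3^2\,s_2s_3\bigr)\geq0\,.
\end{align*}
Let $\mu=\kappa+m_4$ be the least eigenvalue of $\AAA$. We extend $V_4$ by parallel transport along radial geodesics. Then $\AAA(V_4,V_4)$ is a smooth upper barrier for $\mu$ and, by~\eqref{LA}, at the given point
$$
L\bigl(\AAA(V_4,V_4)\bigr)=-4\phi\,N(V_4,V_4)\leq0\,.
$$
By Calabi's strong maximum principle~\cite{calabi}, $\mu$ is constant.

Suppose that the open set $\Omega=\{\PPP\neq0\}$ is not empty. On $\Omega$ the eigenvalue $\mu$ is simple. Indeed, $m_3=m_4$ would give $s_2=s_3$, hence $s_2=s_3=0$. Then $\PPP$ would be a multiple of $\III$, and it would vanish because $\PPP_{00}=0$.

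We can therefore choose, locally on $\Omega$, a smooth unit eigenvector $V=ue_0+v$ for $\mu$. It satisfies
$$
0=L\mu=-4\phi\,N(V,V)-2\sum_k\bigl\langle(\AAA-\mu\III)\nabla_kV,\nabla_kV\bigr\rangle\,.
$$
Both terms are nonpositive and $\nabla_kV$ is orthogonal to $V$, so $V$ is parallel. In other words, $\nabla u=\phi v$ and $\nabla_Xv=-\phi uX$. The Ricci identity then gives
$$
\Ric(v)=2\nabla(\phi u)=2\phi uF+2\phi^2v\,,
$$
that is, $(\sigma g-w)v=-uF$, by~\eqref{hess}. The equation $\AAA V=\mu V$ now reads
$$
\langle F,v\rangle=(\mu-2\phi)\,u\,,\qquad -uF=(\mu-2\phi)\,v\,.
$$
Multiplying the first relation by $u$, the second one by $v$ and adding, we get $\mu=2\phi$. Hence, $f$ is constant on $\Omega$. By~\eqref{hess}, $w=0$ there, and so $\PPP=0$ on $\Omega$, a contradiction. We conclude by Lemma~\ref{char}.
\end{proof}

\begin{rem}
The solitons of~\cite{streets1} arise as factors of pluriclosed solitons on Hopf surfaces. Applying the complex structure to the flat direction gives a Bismut parallel vector field on the three--dimensional factor, so $\det\mathcal R=0$. Theorem~\ref{signteo} thus confirms that they have the explicit form~\eqref{model}.
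\end{rem}

\begin{rem}
Neither of the two theorems follows from the other. By~\eqref{limdelta}, the resonant limit~\eqref{mode} corresponds to $\det\mathcal R>0$, which is the sign not covered by Theorem~\ref{signteo}. In view of that theorem, the full conjecture is equivalent to the inequality $\det\mathcal R\leq0$ on every soliton.
\end{rem}

\end{document}
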